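# Symplectic singularities of large volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a symplectic singularity of any dimension whose normalized volume exceeds 3/8 of that of a smooth point is either smooth or the quotient of a smooth germ by an involution. The constant is sharp, being attained at the singular point of a four-dimensional Mukai flop. We also classify the compact 3-Sasakian orbifolds with more than a third of the volume of the round sphere.

## §1 Introduction and main results

This paper solves the volume gap problem for symplectic singularities in all dimensions. For a klt germ $(X,x)$ of dimension $d$, put
$$\theta(X,x)=\widehat{\rm vol}(x,X)/d^d,$$
where $\widehat{\rm vol}$ is Li's normalized volume [Li1]. A smooth point has $\theta=1$. Let $\mathcal M$ be the variety of traceless $3\times3$ matrices of rank at most one, obtained from $T^*\mathbb P^2$ by contracting the zero section.

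**Theorem 1.1.** *Let $(X,x)$ be a symplectic singularity of dimension $2n$.*

1. *If $\theta(X,x)>3/8$, then $(X,x)$ is analytically isomorphic to $(\mathbb C^{2k}/\pm1)\times\mathbb C^{2n-2k}$ for some $0\le k\le n$. In particular $\theta$ is $1$ or $1/2$.*
2. *Suppose that $X\setminus\{x\}$ has at most quotient singularities and $\theta(X,x)>1/3$. Then $(X,x)$ is one of these germs, or it is $(\mathcal M,0)$, which has $\theta=3/8$.*

The gap problem asks how close to $1$ the density of a singular point can be. For Einstein metrics a gap exists by Anderson's theorem [An], but the proof gives no constant. For klt germs, Spotti and Sun [SS] proposed the bound $2(1-1/d)^d$, attained by the ordinary double point; see [LX] and [LM] for results on it. That bound exceeds $1/2$ when $d>2$ and tends to $2/e$. Theorem 1.1 gives the optimal constant for symplectic germs, and also the next value below it. Neither depends on the dimension once $d\ge4$.

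A *symplectic singularity* is a germ of a normal variety whose smooth locus has a symplectic form extending regularly to a resolution [Be]. Its metric counterpart is a hyperkähler cone $C(S)$. The link $S$ is called *3-Sasakian* [BG]. If $\dim S=4n-1$, we write
$$\theta(S)={\rm vol}(S)/{\rm vol}(S^{4n-1}).$$
This agrees with the density at the vertex.

**Theorem 1.2.** *Let $S$ be a compact connected 3-Sasakian orbifold with $\theta(S)>1/3$. Then either $S=S^{4n-1}/G$ with $G\subset Sp(n)$ of order at most $2$, or $S$ is the homogeneous 3-Sasakian 7-manifold $SU(3)/U(1)$.*

In particular, a simply connected compact 3-Sasakian manifold other than the round sphere has $\theta\le3/8$, with equality only for $SU(3)/U(1)$.

The proof has three parts. Density can only increase on passing to a hyperkähler subcone, and this confines the isotropy of the natural $SU(2)$-action to $\pm1$. Rational curves then identify the components of the fixed locus of $-1$. Finally, Riemann–Roch forces $\theta$ to equal the density of one of these components.

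To pass from singularities to cones we use the recent preprints of Xu–Zhuang [XZ] and Odaka [Od], which build on Namikawa–Odaka [NO]. Theorem 1.2 does not depend on them. We do not classify the germs with $1/3<\theta\le3/8$ whose non-quotient locus has positive dimension.

**Example.** The cone $\mathcal M$ has link $SU(3)/U(1)$. It is not $\mathbb Q$-factorial, so it is not a quotient singularity. The cones $\mathcal M\times\mathbb C^{2n-4}$ have density $3/8$, so (1) is sharp in every dimension at least four. The quotients $\mathbb C^{2n}/\mathbb Z_3$ show that $1/3$ cannot be lowered in (2).

## §2 General lemmas

Orbifolds are effective, and $S$ denotes a compact connected 3-Sasakian orbifold of dimension $4n-1$. Let $r$ be the radius on $C(S)$ and $R$ its curvature tensor. The Killing fields
$$\xi_I=Ir\partial_r,\qquad \xi_J=Jr\partial_r,\qquad \xi_K=Kr\partial_r$$
generate an action of $SU(2)$. Its orbits in $S$ are totally geodesic, of constant curvature $1$. These fields and $\partial_r$ lie in the nullity of $R$.

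The first lemma is the tube argument of Heintze and Karcher [HK], with a quaternionic identity replacing their sectional curvature bound. Related comparisons at a single point appear in [KLZ] and, algebraically, in [Liu].

**Lemma 2.1.** *Let $S'\subsetneq S$ be a closed connected totally geodesic submanifold whose cone is invariant under $I,J,K$. Suppose the local group of $S$ along $S'$ is a fixed group $\Gamma$, acting trivially on $S'$. Then*
$$\theta(S)\le\theta(S')/|\Gamma|.$$
*If equality holds, $S$ has constant curvature $1$.*

*Proof.* Write $\kappa(e,v)=R(e,v,v,e)$. The Bianchi identity gives
$$\kappa(e,v)+\kappa(Ie,v)=R(e,Ie,Iv,v).\tag{1}$$
Since $R(Ja,Jb,\cdot,\cdot)=R(a,b,\cdot,\cdot)$ and $IJ=-JI$, the right side changes sign when $e$ is replaced by $Je$. Hence $\kappa(\cdot,v)$ has trace zero on every quaternionic subspace.

Let $p=\dim S'$ and $q=\dim S-p-1$. Take a unit speed geodesic $\gamma(s)$ of $S$ normal to $S'$. Split $\dot\gamma^\perp=V\oplus W$ orthogonally, where $V$ is the parallel transport of $TS'$.

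In the cone, the parallel transport of $TC(S')$ along $\gamma$ is quaternionic. It is the sum of $V$ and a line in the plane $\langle\partial_r,\dot\gamma\rangle$, and $\kappa(\cdot,\dot\gamma)$ vanishes on that plane. So $\kappa(\cdot,\dot\gamma)$ has trace zero on $V$, and therefore on $W$. By the Gauss equation, the Jacobi operator $\mathcal R$ of $S$ has trace $p$ on $V$ and trace $q$ on $W$.

Before the first focal point, the shape operator of the tube satisfies $A'+A^2+\mathcal R=0$. Its traces $a$ on $V$ and $b$ on $W$ thus satisfy
$$a'+a^2/p+p\le0,\qquad b'+b^2/q+q\le0,$$
with $a\to0$ and $b\sim q/s$ as $s\to0$. Hence $a\le-p\tan s$ and $b\le q\cot s$. The first focal point occurs at $s\le\pi/2$, and up to it the normal exponential map has Jacobian at most $\cos^ps\,\sin^qs$. Integration gives
$${\rm vol}(S)\le\frac{{\rm vol}(S')\,{\rm vol}(S^q)}{|\Gamma|}\int_0^{\pi/2}\cos^ps\,\sin^qs\,ds
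=\frac{{\rm vol}(S')}{|\Gamma|}\cdot\frac{{\rm vol}(S^{4n-1})}{{\rm vol}(S^p)}.$$

Suppose equality holds. Then $A=-\tan s$ on $V$ and $A=\cot s$ on $W$, so $\mathcal R$ is the identity along every normal geodesic for $0\le s<\pi/2$. At $s=0$ this says $\kappa(\cdot,v)=0$ for all normal $v$. Polarizing (1) gives $R(\cdot,\cdot,v,v')=0$ for normal $v,v'$. Thus the normal bundle is flat.

In normal coordinates the metric is now locally
$$ds^2+\cos^2s\,g_{S'}+\sin^2s\,g_{S^q},$$
whose cone is an open part of $C(S')\times\mathbb R^{q+1}$. So $|R|$ at $\gamma(s)$ equals $|R'|/\cos^2s$, where $R'$ is the curvature of $C(S')$ at $\gamma(0)$. Since $|R|$ is bounded on $S$, we get $R'=0$, and then $R=0$. ∎

The next lemma treats free actions of $SO(3)$. Testing K-semistability on a weighted blowup of a minimal rational curve is an idea of Li and Miao [LM].

**Lemma 2.2.** *Suppose $S$ is a manifold on which $-1$ acts trivially and $SO(3)$ acts freely. If $\theta(S)>1/3$, then $S$ is $\mathbb{RP}^{4n-1}$ or $SU(3)/U(1)$.*

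*Proof.* The case $n=1$ is clear, so let $n\ge2$. The quotient $Z=S/S^1$ is the twistor space of the positive quaternion-Kähler manifold $S/SO(3)$. It is a Kähler–Einstein Fano manifold of dimension $2n-1$ with $-K_Z=nH$, where $H$ is the contact line bundle [Sa]. With $D=H^{2n-1}$ we have $\theta(S)=D/4^n$.

If $Z=\mathbb P^{2n-1}$, then $\theta(S)=1/2$. Lemma 2.1, applied to an orbit, gives $S=\mathbb{RP}^{4n-1}$. Assume from now on that $Z\ne\mathbb P^{2n-1}$.

For $n\le5$, $Z$ is an adjoint variety by [Hi], [PS] and [BW]. The possibilities are:

| $n$ | type and degree $D$ |
|---|---|
| 2 | $A_2$: 6 |
| 3 | $A_3$: 20, $G_2$: 18 |
| 4 | $A_4$: 70, $B_3$: 56 |
| 5 | $A_5$: 252, $D_4$: 168 |

Only $A_2$ has $D>4^n/3$, and it gives $SU(3)/U(1)$.

Let $n\ge6$. By [CMS], a general point of $Z$ lies on a rational curve of anticanonical degree less than $2n$, hence of $H$-degree one. By [Ko, IV.2.9], a general such curve is the birational image of an immersion $f:\mathbb P^1\to Z$ with conormal bundle $\mathcal O^n\oplus\mathcal O(-1)^{n-2}$.

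Along each branch choose transverse coordinates $y_1,\dots,y_n,z_1,\dots,z_{n-2}$ such that the $dy_i$ span $\mathcal O^n$. Give the $y_i$ weight $2$ and the $z_i$ weight $1$. A change of such coordinates preserves the weight filtration, because a new $y_i$ has no term linear in $z$. We obtain a divisorial valuation $v$ of log discrepancy $3n-2$.

The graded piece of weight $i$ is a vector bundle on $\mathbb P^1$. It has a filtration with quotients
$${\rm Sym}^a(\mathcal O(-1)^{n-2})\otimes{\rm Sym}^b(\mathcal O^n),\qquad a+2b=i.$$
So the sections of $H^j$ with $v\ge tj$ form a subspace of codimension at most
$$\sum_{a+2b<tj}\binom{a+n-3}{n-3}\binom{b+n-1}{n-1}(j-a+1)_+ .$$
Let $\mathbb E$ denote expectation for the probability density $(n-1)(n-2)a^{n-3}(1-a)$ on $[0,1]$. Letting $j\to\infty$ gives
$${\rm vol}(H-tv)\ge D-\binom{2n-1}{n}2^{-n}\,\mathbb E\,(t-a)_+^n .$$

Since $Z$ is K-semistable, the Fujita–Li criterion [Fu], [Li2] yields
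$$(3n-2)D\ge n\int_0^3{\rm vol}(H-tv)\,dt.$$
With $c=1-a$, the last two inequalities give
$$D\le\binom{2n-1}{n}\frac n{n+1}\,\mathbb E\,(1+c/2)^{n+1}.$$

The moments of $c$ satisfy
$$\binom{n+1}{i}\mathbb E\,c^i=(i+1)\prod_{l=0}^{i-1}\frac{n+1-l}{n+l}.$$
For $i\ge2$ the product is at most $\left(\frac{n-1}{n+2}\right)^{i-2}$. Summing the resulting series, we find
$$\theta(S)\le B_n:=\frac1{4^n}\binom{2n-1}{n}\cdot\frac n{n+1}\left(2+\frac1n+\frac{(2n+7)(n+2)}{(n+5)^2}\right).$$
For $n=6,\dots,11$, the number $B_n$ is less than
$$0.331,\quad0.317,\quad0.305,\quad0.294,\quad0.284,\quad0.275$$
respectively. For $n\ge12$, the factor $4^{-n}\binom{2n-1}{n}$ is less than $1/12$ and the remaining factor is less than $4$. Thus $\theta(S)<1/3$ for all $n\ge6$. ∎

We now turn to singularities. The invariant $\theta$ depends only on the completed local ring [Liu], and it is lower semicontinuous on closed points [BL]. By [Kal, Theorem 2.3], a symplectic variety has a finite stratification by symplectic leaves, and is formally a product along each leaf.

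**Lemma 2.3.** *If the leaf through $x$ has dimension $2m>0$, then $(X,x)$ is formally isomorphic to $(Y,x)\times\mathbb C^{2m}$ for a symplectic singularity $(Y,x)$ with $\theta(Y,x)\ge\theta(X,x)$.*

*Proof.* Choose regular functions $z_1,\dots,z_{2m}$ restricting to coordinates on the leaf centred at $x$, and let $Y=\{z=0\}$. The formal implicit function theorem identifies the completion of $Y$ with Kaledin's transverse factor. So $Y$ is normal, with rational Gorenstein singularities near $x$.

The matrix of brackets $\{z_i,z_j\}$ is invertible near $x$. Hence the symplectic form restricts to a symplectic form on $Y_{\rm reg}=Y\cap X_{\rm reg}$. By Namikawa's criterion [Na], $Y$ is a symplectic singularity.

If $Y$ is a point there is nothing more to prove. Otherwise extend a valuation $v$ centred at $x\in Y$ to the product, giving each new coordinate the weight $\lambda=A(v)/\dim Y$. The extension has log discrepancy $2n\lambda$ and volume ${\rm vol}(v)/\lambda^{2m}$. This proves the inequality. ∎

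**Proposition 2.4** ([Od, §1 and Lemma 2.1], [XZ, Theorem 6.2]). *Every symplectic singularity is analytically isomorphic to the vertex of a normal affine cone $C$, with a good action of a torus $T$ generated by a Reeb vector $\xi$, such that:*

1. *The valuation defined by $\xi$ minimizes the normalized volume.*
2. *$C$ has a symplectic form $\sigma$ with a $T$-character $\tau$ satisfying $\langle\tau,\xi\rangle=2$.*
3. *$C_{\rm reg}\setminus\{0\}$ has a Ricci-flat Kähler cone metric $g$ with Reeb field $\xi$, invariant under the compact torus, for which $\sigma$ is parallel.*
4. *The function $r^2$ extends to a locally bounded plurisubharmonic function on $C$. Also $r$ is comparable to a continuous proper function of degree one that is positive off the vertex.*

The orthogonal part of ${\rm Re}\,\sigma$ is a parallel complex structure $J$, which makes $g$ hyperkähler. We need $\xi$ to be rational. This was predicted in [NO, Conjecture 4.11]; see also [Od]. We include a proof.

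**Lemma 2.5.** *The torus $T$ has rank one.*

*Proof.* We first show that the flow of $\xi_J$ exists up to time $\pi/2$ at almost every point. It preserves $r$ and the volume form, so by scaling we may work on $\Omega=\{1<r<2\}\subset C_{\rm reg}$.

Let $h_i$ generate the ideal of $C_{\rm sing}\cup\{0\}$, scaled so that $\rho=\log\sum|h_i|^2\le-1$ near $\overline\Omega$. The function $\psi=-\log(-\rho)$ is plurisubharmonic, and $d\psi\wedge d^c\psi\le dd^c\psi$. Since $r^2$ is locally bounded, the Chern–Levine–Nirenberg inequalities on a resolution show that $\Omega$ has finite volume and $\int_\Omega|\nabla\psi|^2<\infty$. Hence $\xi_J\psi\in L^1(\Omega)$.

By Fubini and invariance of volume, $\psi$ is bounded on almost every trajectory, for as long as it exists within $[0,\pi/2]$. Such a trajectory stays in a compact subset of $C_{\rm reg}$, so it reaches time $\pi/2$.

Let $\mathfrak t$ be the real cocharacter space of $T$. Define $\mu:C_{\rm reg}\setminus\{0\}\to\mathfrak t^*$ by
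$$\langle\mu,\zeta\rangle=g(\zeta,\xi_I)/r^2,$$
with $\zeta$ viewed as a Killing field. Choose eigenfunctions $f_i$ generating $\mathbb C[C]$, with characters $\chi_i$ and weights $w_i=\langle\chi_i,\xi\rangle>0$. Then $r$ is comparable to $\max|f_i|^{1/w_i}$.

Suppose no $f_i$ vanishes at $y$. Along the real torus orbit, the function $\zeta\mapsto\log r(e^\zeta y)$ is convex with gradient $\mu$. It differs from $\max\langle\chi_i/w_i,\zeta\rangle$ by a bounded amount. Therefore the closure of the image of $\mu$ is the polytope $\Pi={\rm conv}(\chi_i/w_i)$.

The flow of $\xi_J$ preserves every $\zeta\in\ker\tau$, and at time $\pi/2$ it sends $\xi_I$ to $-\xi_I$. As $\langle\mu,\xi\rangle=1$, it sends $\mu$ to $\tau-\mu$. Hence $\Pi=\tau-\Pi$.

If $T$ had rank at least two, then $\dim\Pi\ge1$. Each vertex would have a distinct opposite vertex:
$$\chi_i/w_i+\chi_j/w_j=\tau.$$
Here $\chi_i,\chi_j$ are linearly independent lattice vectors, so $w_i$ is rational. The characters at the vertices span $\mathfrak t^*$. Thus $\xi$ is rational and generates a torus of rank one, a contradiction. ∎

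## §3 Proof of the main theorems

Steps 1 and 2 prove Theorem 1.2. Steps 3 and 4 deduce Theorem 1.1.

**1.** Let $\theta(S)>1/3$. If $S$ has constant curvature, then $S=S^{4n-1}/G$ with $G\subset Sp(n)$ and $\theta(S)=1/|G|$, and we are done. In particular we may assume $n\ge2$.

Let $y\in S$ have local group $\Gamma$ and stabilizer $F\subset SU(2)$. Lemma 2.1, applied to the orbit $SU(2)/F$, gives $|\Gamma||F|\le2$. So every stabilizer lies in $\{\pm1\}$, and every fixed point of $-1$ is a smooth point of $S$. If $-1$ acts trivially, Lemma 2.2 finishes the proof.

Assume that $-1$ acts nontrivially. It preserves $I,J,K$, so the components $S_\alpha$ of its fixed locus are totally geodesic 3-Sasakian manifolds. The group $SO(3)$ acts freely on each. By Lemma 2.1,
$$\theta(S_\alpha)\ge\theta(S)>1/3.$$
By Lemma 2.2, each $S_\alpha$ is a real projective space or $SU(3)/U(1)$.

**2.** We compute $\theta(S)$ from these components. The vanishing used below goes back to Salamon [Sa] in the smooth case.

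**Lemma 3.1.** *We have $\theta(S)=1-\sum_\alpha t_\alpha$. Here $t_\alpha\in\frac12\mathbb Z$ if $S_\alpha$ is a real projective space, and $t_\alpha\in\frac58+\frac12\mathbb Z$ if $S_\alpha=SU(3)/U(1)$.*

*Proof.* The circle generated by $\xi_I$ acts effectively with period $2\pi$. The complex orbifold $Z=S/S^1$ has a positive orbifold line bundle $L$ with $K_Z=L^{-2n}$. With $h=c_1(L)$, we have $\theta(S)=\int_Zh^{2n-1}$. Orbifold Kodaira vanishing gives
$$\chi(\mathcal O_Z)=1,\qquad\chi(L^{-i})=0\quad(0<i<2n).$$
Therefore
$$\sum_{i=0}^{2n-1}(-1)^i\binom{2n-1}{i}\chi(L^{-i})=1.\tag{2}$$

Evaluate (2) by Kawasaki's Riemann–Roch theorem [Kaw]. The main term contributes $\theta(S)$. The nontrivial local groups of $Z$ have order two and are of two kinds.

Those coming from singular points of $S$ act trivially on $L$. They contribute to $\chi(L^j)$ a polynomial of degree less than $2n-1$, which disappears in (2).

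The others occur along $Z_\alpha=S_\alpha/S^1$ and act by $-1$ on both $L$ and the normal bundle. They contribute
$$t_\alpha=\frac12\int_{Z_\alpha}\frac{(1+e^{-h})^{2n-1}\,{\rm td}(Z_\alpha)}{\prod_\nu(1+e^{-\nu})},$$
where $\nu$ runs over the Chern roots of the normal bundle.

Parallel transport in the cone along the $SU(2)$-orbits is flat and commutes with $I,J,K$. Since $\nabla\xi_I=I$, the differential of $e^{it}\in S^1$ is this transport followed by $e^{tI}$. Taking $t=\pi$ shows that the normal bundle of $S_\alpha$ has trivial holonomy along the orbits. It therefore descends to a quaternionic bundle $E$ on $M_\alpha=S_\alpha/SO(3)$. The normal bundle of $Z_\alpha$ is $L\otimes E$.

Write $\dim S_\alpha=4k-1$, and let $\pm y_i$ be the Chern roots of $E$. Then
$$t_\alpha=\frac12\int_{Z_\alpha}(1+e^{-h})^{2k-1}\,{\rm td}(Z_\alpha)\,Q,\qquad
Q=\prod_{i=1}^{n-k}\frac{\cosh h+1}{\cosh h+\cosh y_i}.$$

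Suppose $S_\alpha=\mathbb{RP}^{4k-1}$. Then $Z_\alpha=\mathbb P^{2k-1}$, with hyperplane class $h$, and $M_\alpha=\mathbb{HP}^{k-1}$. The tautological bundle generates the ring $K(\mathbb{HP}^{k-1})$ and pulls back to $\mathcal O(1)\oplus\mathcal O(-1)$. So in $K(Z_\alpha)$,
$$[E]=a_0+\sum_{j\ge1}a_j\big([\mathcal O(j)]+[\mathcal O(-j)]\big),\qquad a_j\in\mathbb Z.$$
Consequently
$$Q=\prod_{j\ge1}\left(\frac{\cosh h+1}{\cosh h+\cosh jh}\right)^{a_j}.$$

Put $u=\tanh(h/2)$. Then $\cosh h=(1+u^2)/(1-u^2)$ lies in $1+2u\mathbb Z[[u]]$. The Chebyshev polynomials have integer coefficients, so the same holds for every $\cosh jh$. After division by $2$, all the numerators and denominators in $Q$ are units of $\mathbb Z[[u]]$. Thus $Q\in\mathbb Z[[u]]$, and
$$2t_\alpha={\rm Res}_{h=0}\frac{(1+e^{-h})^{2k-1}Q\,dh}{(1-e^{-h})^{2k}}
={\rm Res}_{u=0}\frac{Q\,du}{u^{2k}(1-u)}\in\mathbb Z.$$

Suppose $S_\alpha=SU(3)/U(1)$. Then $k=2$, $Z_\alpha$ is the flag threefold, and $Q=1+c_2(E)/4$. The Hilbert polynomial of the flag threefold gives
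$$\int_{Z_\alpha} e^{jh}\,{\rm td}(Z_\alpha)=(j/2+1)^3.$$
The degree one part of $(1+e^{-h})^3{\rm td}(Z_\alpha)$ is $4h$, and $h$ has degree one on the fibres of $Z_\alpha\to M_\alpha$. Hence
$$t_\alpha=\frac12\left(1+\frac38-\frac18\right)+\frac12\int_{M_\alpha}c_2(E)\in\frac58+\frac12\mathbb Z.$$
This proves the lemma. ∎

There are now three cases.

- If $-1$ has no fixed point, then $\theta(S)=1$. This is the density of a generic orbit.
- If there are fixed components and all are real projective spaces, then $\theta(S)\in\frac12\mathbb Z$ and $0<\theta(S)\le1/2$. So $\theta(S)=1/2$.
- If some component is $SU(3)/U(1)$, then $\theta(S)\in\frac18\mathbb Z$ and $1/3<\theta(S)\le3/8$. So $\theta(S)=3/8$.

In each case equality holds in Lemma 2.1, and $S$ has constant curvature. This proves Theorem 1.2.

**3.** We prove Theorem 1.1(2). In dimension two the germ is $\mathbb C^2/G$ with $\theta=1/|G|$, so let $n\ge2$. Replace $X$ by the cone $C$ of Proposition 2.4. By Lemma 2.5, $T=\mathbb G_m$. The quotient $Z=(C\setminus\{0\})/T$ is projective and has quotient singularities.

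There is no branch divisor. Indeed, suppose $t\in T$ fixes a divisor pointwise. A hyperplane is not isotropic when $n\ge2$, so $t$ preserves $\sigma$. Its differential then has determinant one, which forces $t=1$.

Hence $Z$ is a klt Fano variety, and $g$ induces a Kähler–Einstein metric on it with bounded potentials. By Li and Tian [LT], such a metric is a smooth orbifold metric wherever the variety has quotient singularities. Therefore $g$ is a smooth orbifold metric on $C\setminus\{0\}$.

The form $\sigma$ extends in the orbifold charts by Hartogs' theorem and remains parallel. So the link $S$ is a compact 3-Sasakian orbifold. By Proposition 2.4(1), $\theta(S)=\theta(X,x)$.

Theorem 1.2 now identifies $C\setminus\{0\}$ with the punctured cone of $\mathbb C^{2n}/G$, $|G|\le2$, or of $\mathcal M$. By normality the identification extends over the vertex. A symplectic involution has an even-dimensional $(-1)$-eigenspace, so these are the germs listed in the theorem.

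**4.** We prove Theorem 1.1(1) by induction on the dimension, starting from dimension zero. If the leaf through $x$ has positive dimension, Lemma 2.3 reduces the statement to a smaller dimension.

Otherwise shrink $X$ so that $x$ is the only zero-dimensional leaf. By lower semicontinuity, we may also assume $\theta(X,y)>3/8$ for all $y$. The case just treated shows that $X\setminus\{x\}$ has only quotient singularities. Step 3 applies, and $\mathcal M$ is excluded by the strict inequality. Theorem 1.1 follows. ∎

A quotient singularity is $\mathbb Q$-factorial and admits no nontrivial small projective modification. This gives a bound for flopping contractions.

**Corollary 3.2.** *Let $X'\to X$ be a small projective birational morphism of symplectic varieties. Then $\theta(X,x)\le3/8$ at every point in the image of the exceptional locus. At an isolated singular point in that image, equality holds exactly when $(X,x)\cong(\mathcal M,0)$.*

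## §4 Volume growth

Theorem 1.2 also gives the optimal constant in Anderson's gap theorem for hyperkähler metrics.

**Corollary 4.1.** *Let $M$ be a complete connected hyperkähler manifold of real dimension $4n$, and let*
$$\nu=\lim_{s\to\infty}\frac{{\rm vol}\,B(p,s)}{{\rm vol}\,B_{\mathbb R^{4n}}(0,s)}.$$
*If $\nu>1/2$, then $M$ is Euclidean space. The product of the Eguchi–Hanson space with $\mathbb R^{4n-4}$ has $\nu=1/2$.*

*Proof.* If $M$ is not Euclidean, then $\nu<1$, and its tangent cones at infinity are not Euclidean. Among the non-Euclidean iterated tangent cones choose one, $\mathbb R^m\times C(Y)$, with $m$ maximal.

Away from $\mathbb R^m\times\{0\}$, every tangent cone splits off $\mathbb R^{m+1}$ and is therefore Euclidean. By [An] and [CC], the space is smooth there and the convergence is smooth. So this part is hyperkähler, and $Y$ is a closed connected Einstein manifold. It has dimension at least three by [CN].

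Since $Y$ is not the unit sphere, Obata's theorem shows that $C(Y)$ has no nonzero parallel vector field. The parallel vector fields of the product thus span exactly $\mathbb R^m$, which must be quaternionic. Hence $Y$ is 3-Sasakian. Volume monotonicity and Theorem 1.2 give $\nu\le\theta(Y)\le1/2$. ∎
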